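# Exact scaling laws for the number variance of fluids on spherical surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the local particle number variance of equilibrium fluids on a sphere whose pair potential has a repulsive tail $\beta u\simeq b\,r^{-s}$. The results hold for dilute fluids with a hard or repulsive core when $s\ge1$, and at every density for a class of bounded potentials. In a cap of large perimeter $p$, the variance is asymptotic to $p\ln p/(2\pi^2b)$ for the Coulomb tail and to $p^2/(8\pi^2b\ln p)$ for the borderline tail $r^{-2}$. It is of order $p$ for $s<1$ and of order $p^s$ for $1<s<2$. Dilute dipolar fluids are not hyperuniform. These laws follow from two-sided bounds on the structure factor that are uniform in the radius of the sphere.

## I. Introduction

A point pattern is hyperuniform when the variance of the number of points in a large window grows more slowly than the volume of the window [1,2]. Some examples, such as avian photoreceptor mosaics [3], live on curved surfaces. Brauchart and coworkers extended the notion to the sphere and verified it for several deterministic and determinantal point sets [4].

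Meyra, Zarragoicoechea, Maltz, Lomba and Torquato [5] took up the case of interacting fluids. They simulated Lennard-Jones particles on a sphere with an added repulsion $r^{-3}$, $r^{-2}$ or $r^{-1}$, and described the variance in a cap of perimeter $p$ by a power $p^\delta$. They found that $\delta$ falls from 2 as the range of the interaction grows, with $\delta\approx1.4$ for the Coulomb tail. None of their disordered fluids reached the lattice value $\delta=1$. Božič and Čopar [6] related the cap variance to a spherical structure factor.

The expected behavior follows from the hypothesis that the direct correlation function approaches $-\beta u$ at large distances [2]. Rigorous results are more limited. Short-range Gibbs fluids are not hyperuniform [7]. Debye screening is known at weak coupling for three-dimensional Coulomb systems [8]. The planar logarithmic gas is hyperuniform [9], and Lachièze-Rey [10] has obtained a surface-order bound for its infinite-volume limits, as well as a bound with an extra logarithm for the three-dimensional Coulomb gas. Sharp results for Riesz gases are available in one dimension [11]. In higher dimensions, Peilen and Serfaty [12] prove local laws and fluctuation bounds for smooth statistics when $d-2<s<d$. We know of no published determination of the number variance for a power-law tail on a surface, with or without a core.

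Here we prove the long-wavelength form of the hypothesis and deduce the scaling laws, with exact leading terms for $1\le s\le2$. They hold in the canonical ensemble, for caps of any size from many interparticle distances up to a hemisphere.

Our starting point is the Bochner identity for birth-and-death dynamics [13]. Kondratiev, Kuna and Ohlerich [14] used it to obtain a spectral gap when $1-e^{-\beta u}$ is positive definite; see [15] for recent developments. We retain the positive definite term and turn it into a bound on the structure factor, by a duality in the manner of Helffer and Sjöstrand [16]. The opposite bound is a Schwarz inequality of Mermin's type [17]. A core destroys positive definiteness, and we control the defect by averaging over the screening cloud of a particle. This step is related to Thoma's isotropic averaging [18].

Section II collects formulas and Section III states the results. Sections IV and V bound the structure factor in the grand canonical ensemble. Section VI passes to a fixed particle number, and Section VII sums over modes. Two lemmas on kernels are proved in the Appendix.

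## II. Formulas for the number variance on a sphere

Let $\mathbb S$ be a sphere of radius $R\ge1$ and area $A=4\pi R^2$, and let $r=|x-y|$ be the Euclidean distance. A kernel $X(r)$ acts on spherical harmonics of degree $\ell$ as multiplication by a number $X_\ell$, with
$$|X_\ell|\le\|X\|_1=\int_0^{2R}|X(r)|\,2\pi r\,dr .$$
We call $X$ positive definite if all $X_\ell\ge0$. Convolution is written $X*Y$, while $XY$ is the pointwise product.

Put $W=\beta u$. A configuration $\gamma=\{x_i\}$ has weight $\prod_{i<j}e^{-W(|x_i-x_j|)}$. In the canonical ensemble it has $N=\rho A$ points. In the grand canonical ensemble the activity $z$ is chosen so that the mean number is $\rho A$. A uniform neutralizing background would change neither ensemble.

Let $f$ be a real spherical harmonic of degree $\ell$ with $\int f^2=1$. The structure factor is defined by
$$\rho S_\ell=\operatorname{Var}F,\qquad F=\sum_i f(x_i).$$
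Consider a cap of polar angle $\theta\le\pi/2$ and perimeter $p=2\pi R\sin\theta$. Expanding its indicator in harmonics gives the canonical number variance [4,6]
$$\sigma^2=\rho\sum_{\ell\ge1}a_\ell S_\ell,\qquad a_\ell=\pi R^2(2\ell+1)\frac{\sin^4\theta\,P_\ell'(\cos\theta)^2}{\ell^2(\ell+1)^2},\tag{1}$$
where $P_\ell$ is the Legendre polynomial. Parseval's identity and the bound $|P_\ell'|\le\ell(\ell+1)/2$ give
$$\sum_{\ell\ge1}a_\ell=\frac{p^2}{4\pi},\qquad a_\ell\le CR^2\ell\,\theta^4.\tag{2}$$
The uniform asymptotics of Jacobi polynomials [19, Theorem 8.21.13] give, for $\ell\theta\ge1$,
$$a_\ell=\frac{pR}{\pi\ell^2}\Big[1-\sin\big((2\ell+1)\theta\big)+O\Big(\frac1{\ell\theta}\Big)\Big].\tag{3}$$

## III. Number variances in fluids with a power-law tail

We treat two families of fluids.

**(A) Soft particles at any density.** Here $W$ is completely monotone on $[0,\infty)$, $W(0)\le1/3$, and $W\sim b\,r^{-s}$ at infinity, with $b,s>0$. An example is $W=b(a+r)^{-s}$ with $3b\le a^s$. The density $\rho$ is arbitrary.

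**(B) Particles with a core, at low density.** Here $W=b\,r^{-s}+\varphi$ with $b\ge0$ and $s\ge1$. We assume $|\varphi|\le Cr^{-3}$ beyond some fixed distance. We also assume local stability: $\sum_{x\in\gamma}\varphi(|y-x|)\ge-\kappa$ for every $y$ and every $\gamma$ of finite energy. This holds if $\varphi\ge0$, and also if $\varphi$ has a hard core and is bounded below. The function $\varphi$ may depend on $R$ if these bounds are uniform. We take $\rho\le\rho_0$ and $\rho A\ge N_0$, where $\rho_0>0$ and $N_0$ depend only on the potential.

Family (B) contains all the interactions of Ref. [5], at any temperature, once the Lennard-Jones potential is given a hard core of any fixed diameter or is replaced by its repulsive part.

For $0<s<2$ the eigenvalues of $b\,r^{-s}$ are
$$v_\ell=2^{2-s}\pi bR^{2-s}\,\frac{\Gamma(1-s/2)\,\Gamma(\ell+s/2)}{\Gamma(s/2)\,\Gamma(\ell+2-s/2)}\asymp\Big(\frac R{\ell+1}\Big)^{2-s}.\tag{4}$$
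For $s=2$ we set $v_\ell=2\pi b\ln[1+R/(\ell+1)]$, and for $s>2$ we set $v_\ell=0$.

**Theorem 1.** *Fix a potential and a density as in* (A) *or* (B). *In the canonical ensemble, the laws of Table I hold as $p\to\infty$, uniformly in $R$ and $\theta\le\pi/2$.*

| Tail | Family | Number variance |
|---|---|---|
| $0<s<1$ | A | $\sigma^2\asymp p$ |
| $s=1$ (charge-charge) | A, B | $\sigma^2\sim p\ln p/(2\pi^2b)$ |
| $1<s<2$ | A, B | $\sigma^2\sim\sum_{\ell\ge1}a_\ell/v_\ell\asymp p^s$ |
| $s=2$ (charge-dipole) | A, B | $\sigma^2\sim p^2/(8\pi^2b\ln p)$ |
| $s>2$ (e.g. dipole-dipole), or $b=0$ | B | $\sigma^2=[1+O(\sqrt\rho)]\,\rho p^2/(4\pi)$ |

*Table I. Scaling of the number variance with the perimeter. In the first four rows $b>0$. The symbol $\sim$ means that the ratio tends to 1, and $\asymp$ that it stays between positive constants.*

A dilute fluid is therefore hyperuniform exactly when its tail is not integrable. For $1\le s\le2$ the leading term depends on neither the density nor the core.

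To state the underlying bounds we split $W=V+\psi$. In case (A) take $V=W$. In case (B) take
$$V(r)=\frac b{\Gamma(s)}\int_0^{m_0}e^{-mr}m^{s-1}\,dm,$$
with $m_0>0$ so small that $V(0)\le1/3$. Then $b\,r^{-s}-V$ is nonnegative and decays exponentially, so $\|1-e^{-\psi}\|_1\le C$. In both cases put
$$K=1-e^{-V},\qquad B=e^V-1 .$$

**Lemma 1.** *The kernels $K$ and $B$ are positive definite. For every $\eta>0$ there is $C_\eta$, independent of $\ell$ and $R$, such that $|K_\ell-v_\ell|+|B_\ell-v_\ell|\le\eta v_\ell+C_\eta$.*

**Theorem 2.** *(i) In the grand canonical ensemble, for all $\ell\ge0$,*
$$1+\rho(K_\ell-C)\le\frac1{S_\ell}\le1+\rho(B_\ell+C).\tag{5}$$
*The constant $C$ depends only on the potential, and $C=0$ in case* (A).

*(ii) In the canonical ensemble, for $\ell\ge1$ and large $R$,*
$$S_\ell\le\frac{C_\rho}{1+\rho v_\ell},\qquad\text{and}\qquad\rho v_\ell S_\ell\to1\ \text{ as }v_\ell\to\infty,\tag{6}$$
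*uniformly in $\ell$ and $R$. In case* (B) *with $s>2$ or $b=0$, one has $S_\ell=1+O(\sqrt\rho)$ uniformly.*

In terms of the direct correlation function $c_\ell=(1-1/S_\ell)/\rho$, Eq. (5) reads $-B_\ell-C\le c_\ell\le-K_\ell+C$. By Lemma 1, $c_\ell\sim-v_\ell$ as $v_\ell\to\infty$.

## IV. Bounds on the structure factor

In this section, the next one and the Appendix, constants depend only on the potential. For use in Section VI we allow the pair weight
$$w=(1-t)e^{-W},\qquad0\le t\le t_0,$$
where $t_0$ is a small constant. The mean density is still $\rho$. Theorem 2(i) is the case $t=0$. The kernels
$$\tilde K=t+(1-t)K,\qquad\tilde B=\frac{t+B}{1-t}$$
are positive definite.

### A. Insertion and deletion of particles

The insertion weight is $\lambda(x)=\lambda(x,\gamma)=z\prod_{y\in\gamma}w(x,y)$. At fixed $R$ it is bounded, by local stability. The definition of the ensemble gives the Georgii-Nguyen-Zessin identity
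$$\mathbb E\sum_{x\in\gamma}H(x,\gamma\setminus x)=\mathbb E\int\lambda(x)H(x,\gamma)\,dx.\tag{7}$$
In particular $\mathbb E\lambda(x)=\rho$. The pair distribution function is $g=1+h=\chi w$, where $\chi(x,y)=\mathbb E[\lambda(x)\lambda(y)]/\rho^2$, and $S_\ell=1+\rho h_\ell$.

For a function $u(\gamma)$ and a field $U_x(\gamma)$ define
$$D_xu=u(\gamma\cup x)-u(\gamma),\qquad D^*U=\sum_{x\in\gamma}U_x(\gamma\setminus x)-\int\lambda(x)U_x\,dx .$$
By (7),
$$\mathbb E[u\,D^*U]=\mathbb E\int\lambda(x)\,U_x\,D_xu\,dx.\tag{8}$$
Suppose that $U$ is bounded and $D_yU_x=D_xU_y$. Then the Bochner identity [13] states that
$$\mathbb E(D^*U)^2=I_1+I_2+\mathbb E\iint\lambda(x)\lambda(y)\,(1-w)\,U_xU_y,\tag{9}$$
where
$$I_1=\mathbb E\int\lambda(x)U_x^2,\qquad I_2=\mathbb E\iint\lambda(x)\lambda(y)\,w\,(D_yU_x)^2 .$$
To check it, use $\lambda(y,\gamma\cup x)=\lambda(y)w(x,y)$ to write
$$D_xD^*U=U_x+\sum_{y\in\gamma}D_xU_y(\gamma\setminus y)-\int\lambda(y)\,w\,D_xU_y\,dy+\int\lambda(y)(1-w)U_y\,dy .$$
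Insert this in (8) with $u=D^*U$ and apply (7) to the sum. The two middle terms combine into $I_2$.

The functions $D^*Du$ with $u$ bounded are dense among centered square-integrable functions. Indeed, $-D^*D$ generates the reversible process that deletes each particle at unit rate and inserts particles at rate $\lambda$. This process has a bounded birth rate, and it is ergodic because it can always reach the empty configuration. For bounded centered $H$, the resolvent $u_\epsilon=(\epsilon+D^*D)^{-1}H$ is bounded, and $D^*Du_\epsilon=H-\epsilon u_\epsilon\to H$ in $L^2$ by the mean ergodic theorem.

The following estimate, proved in Section V, is needed only in case (B).

**Lemma 2.** *In case* (B), *for almost all $x,y$ and every bounded function $U(\gamma)$,*
$$\mathbb E[\lambda(x)\lambda(y)U^2]\le C\rho\,\mathbb E\Big[\lambda(x)\Big(U^2+\int\lambda(y')w(x,y')(D_{y'}U)^2dy'\Big)\Big].$$
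*In particular, taking $U=1$, we have $\chi\le C$.*

### B. Upper bound on $S_\ell$

Take $U=Du$ with $u$ bounded, and write
$$1-w=\tilde K+(1-t)e^{-V}(1-e^{-\psi}).$$
The second term vanishes in case (A). In case (B) it has bounded $L^1$ norm. By Lemma 2 and $|U_xU_y|\le(U_x^2+U_y^2)/2$, it contributes at least $-C\rho(I_1+I_2)$ to (9). We choose $\rho_0$ so that $C\rho\le1/2$.

Put $m(x)=\mathbb E[\lambda(x)U_x]$. The Schwarz inequality gives $I_1\ge\|m\|_2^2/\rho$. Since $\tilde K$ is positive definite, Jensen's inequality gives $\mathbb E\langle\lambda U,\tilde K*(\lambda U)\rangle\ge\langle m,\tilde K*m\rangle$. Keeping only the component of $m$ along $f$, we obtain
$$\mathbb E(D^*Du)^2\ge\Big(\frac{1-C\rho}\rho+\tilde K_\ell\Big)\langle f,m\rangle^2 .$$
By (8), $\langle f,m\rangle=\mathbb E[F\,D^*Du]$. Letting $D^*Du$ tend to $F-\mathbb EF$ yields
$$\operatorname{Var}F\le\rho/\Lambda^-,\qquad\Lambda^-=1+\rho(\tilde K_\ell-C).\tag{10}$$
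In particular $h_\ell\le2C$ for all $\ell$.

### C. Lower bound on $S_\ell$

Now take $U_x=f(x)$. Equations (8) and (9) give
$$\mathbb E[F\,D^*f]=\rho,\qquad\mathbb E(D^*f)^2=\rho+\rho^2[\chi(1-w)]_\ell .$$
Because $g=\chi w$, we have the identity
$$\chi(1-w)=\tilde B+h\tilde B+\chi(1-e^{-\psi}).$$
The last term vanishes in case (A) and has bounded $L^1$ norm in case (B).

For the middle term, use Mercer's expansion $\tilde B(x,y)=\sum_je_j(x)e_j(y)$. It gives
$$(h\tilde B)_\ell=\sum_j\langle fe_j,h*(fe_j)\rangle\le2C\sum_j\|fe_j\|_2^2=2C\tilde B(0).$$
After enlarging $C$, which remains zero in case (A), we conclude that
$$\mathbb E(D^*f)^2\le\rho\Lambda^+,\qquad\Lambda^+=1+\rho(\tilde B_\ell+C).\tag{11}$$
Since $D^*f$ is centered, the Schwarz inequality gives $\operatorname{Var}F\ge\rho/\Lambda^+$. Together with (10), this proves Theorem 2(i). ∎

## V. Screening in fluids with a core

We now prove Lemma 2. For a nonintegrable tail the activity diverges with $R$, so the bound $\lambda\le ze^\kappa$ is of no use. Instead we compare $\lambda$ with its average over a screening cloud $\nu$.

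**Lemma 3.** *In case* (B) *there are integrable kernels $Q,\nu\ge0$ with the following properties, where $\tilde Q=Q-\ln(1-t)$ and $k=(1-e^{Q-W})_+$.*

*(a) $W-Q\ge\varphi$ and $\|k\|_1\le C$.*

*(b) $\tilde Q-\nu*\tilde Q\ge\nu/\rho$ almost everywhere.*

*(c) $0\le1-\nu_0\le3/(1+\rho\tilde Q_0)$.*

*(d) $\nu\le\rho$ and $\nu*k\le C\nu$.*

Define the long-range insertion weight and the smoothed density by
$$\omega(y)=z\exp\Big[-\sum_i\tilde Q(y,x_i)\Big],\qquad\varrho(y)=\sum_i\nu(y,x_i).$$
By (a) and local stability, $\lambda\le e^\kappa\omega$. The inequality $\prod\alpha_i\ge1-\sum(1-\alpha_i)_+$, valid for $\alpha_i\ge0$, gives $\lambda(y)\ge\omega(y)[1-\sum_ik(y,x_i)]$.

*Step 1: the activity.* By Markov's inequality, $\sum_i\tilde Q(y,x_i)\le2\rho\tilde Q_0$ with probability at least $1/2$. For small $\rho$, also $\sum_ik(y,x_i)\le1/2$ with probability at least $3/4$. Hence $\rho=\mathbb E\lambda\ge ze^{-2\rho\tilde Q_0}/8$. By (c),
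$$(1-\nu_0)\ln(z/\rho)\le9 .$$

*Step 2: averaging.* Property (b) gives
$$\ln\omega\le\nu*\ln\omega+(1-\nu_0)\ln z-\varrho/\rho .$$
By Step 1 and the concavity of the logarithm,
$$\omega\le G\,(\nu*\omega+\rho),\qquad G=e^{9-\varrho/\rho}.\tag{12}$$
The essential point is that $G\varrho\le e^8\rho$ in every configuration, however crowded.

*Step 3: the excluded area.* Fix $x$ and set
$$k_\gamma(y)=\sum_ik(y,x_i)+(1-w(x,y))_+ .$$
The product inequality above gives $\omega\le\lambda\,w(x,\cdot)+\omega k_\gamma$. Thus (12) implies
$$\omega\le G\,\nu*[\lambda\,w(x,\cdot)]+G\rho+T_\gamma\omega,\tag{13}$$
where $T_\gamma$ has the kernel $G(y)\nu(y,y')k_\gamma(y')$.

Since $s\ge1$, we have $(1-w)_+\le t+C/(1+r)$. Splitting the integral at $r=\rho^{-1/2}$ and using $\nu\le\rho$ and $\nu_0\le1$, we find $\nu*(1-w)_+\le t+C\sqrt\rho$. Property (d) then gives
$$T_\gamma1\le G\,(C\varrho+t+C\sqrt\rho)\le C(t+\sqrt\rho)\le\frac1{2e}$$
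when $\rho_0$ and $t_0$ are small. As $\omega\le z$, we may iterate (13) and obtain
$$\omega(y)\le2e^9\rho+\int M_\gamma(y,y')\,\lambda(y')\,w(x,y')\,dy',\qquad M_\gamma=\sum_{j\ge0}T_\gamma^{\,j}\,G\nu .\tag{14}$$
The kernel $M_\gamma$ satisfies
$$M_\gamma(y,y')\le2e^9\rho,\qquad\sum_{y'\in\gamma}M_{\gamma\setminus y'}(y,y')\le2e^9\rho.\tag{15}$$
The first bound follows from $\nu\le\rho$. For the second, deleting one particle decreases $k_\gamma$ and multiplies $G$ by at most $e$, again because $\nu\le\rho$. The sum is therefore at most $\sum_j(eT_\gamma)^j(eG\varrho)\le2e^9\rho$.

*Step 4: conclusion.* Multiply (14) by $\lambda(x)U^2$ and take expectations. In the integral use
$$U(\gamma)^2\le2(D_{y'}U)^2+2U(\gamma\cup y')^2 .$$
The first resulting term is controlled by the first bound in (15). For the second, note that $\lambda(x)w(x,y')=\lambda(x,\gamma\cup y')$. By (7) this term equals
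$$2\,\mathbb E\Big[\lambda(x)U^2\sum_{y'\in\gamma}M_{\gamma\setminus y'}(y,y')\Big]\le4e^9\rho\,\mathbb E[\lambda(x)U^2].$$
Since $\lambda(y)\le e^\kappa\omega(y)$, Lemma 2 follows. ∎

## VI. Structure factor at a fixed number of particles

Fix $t\in(0,t_0]$ and let $N=\rho A$ be an integer. The factor $1-t$ confines the particle number $n$ to a window of width $t^{-1/2}$ around $N$. Conditioning on $n=N$ gives the canonical ensemble, whatever the value of $t$. Write $\pi_j=\mathbb P(n=j)$ and $q_j=j\pi_j/N$.

### A. The probability of $n=N$

Apply (8), (10) and (11) with $\ell=0$. Since $\tilde K_0\ge tA$ and $B_0/A\to0$ as $R\to\infty$, we get
$$\operatorname{Var}n\le\frac1t,\qquad\mathbb E[(n-N)D^*1]=N,\qquad\frac{\mathbb E(D^*1)^2}{N^2}\le\frac t{1-t}+o(1).$$
Expanding the square shows that, for large $R$,
$$\mathbb E\big[D^*1/N-t(n-N)\big]^2\le\frac{t^2}{1-t}+o(1)\le2t^2 .$$
By (7), $\mathbb E[D^*1;\,n=j]=N(q_j-q_{j+1})$. Hence
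$$\sum_j\big|q_j-q_{j+1}-t(j-N)\pi_j\big|\le\sqrt2\,t .$$
Up to this total error, $q_j$ increases for $j\le N$ and decreases for $j\ge N$. So $\pi_N=q_N\ge\max_jq_j-\sqrt2\,t$. Chebyshev's inequality gives $\max_jq_j\ge\sqrt t/7$ for large $N$. If $t_0$ is small, we conclude that
$$\pi_N\ge\sqrt t/8,\qquad q_{N+1}/\pi_N=1+O(\sqrt t).\tag{16}$$

### B. Proof of Theorem 2(ii)

Let $\ell\ge1$ and $X_j=\mathbb E[F^2;\,n=j]$. The canonical structure factor is $S^c=X_N/(\rho\pi_N)$. Equations (10) and (16) with $t=t_0$ give $S^c\le8/(\sqrt{t_0}\,\Lambda^-)$. By Lemma 1 this is the first claim in (6).

Next, (7) and rotation invariance give
$$\mathbb E[F\langle f,\lambda\rangle;\,n=j]=\mathbb E\Big[\sum_if(x_i)\big(F-f(x_i)\big);\,n=j+1\Big]=X_{j+1}-\rho q_{j+1}.\tag{17}$$
Put $Z=D^*f-\Lambda^+F$. By (10) and (11),
$$\mathbb EZ^2\le\rho\Lambda^+(\Lambda^+/\Lambda^--1).$$
As $v_\ell\to\infty$, Lemma 1 gives $\Lambda^+/\Lambda^-\to(1-t)^{-2}$, so eventually $\mathbb EZ^2\le3t\rho\Lambda^+$.

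Since $D^*f=F-\langle f,\lambda\rangle$, Eq. (17) yields
$$\Lambda^+X_N=\rho q_{N+1}+X_N-X_{N+1}-\mathbb E[FZ;\,n=N].$$
Divide by $\rho\pi_N$ and put $Y=\Lambda^+S^c$. By (10), (16) and the Schwarz inequality,
$$|Y-1|\le O(\sqrt t)+\frac8{\sqrt t\,\Lambda^-}+\big(24\sqrt t\,Y\big)^{1/2}.$$
Thus $\limsup|Y-1|=O(t^{1/4})$ as $v_\ell\to\infty$. In the same limit $\Lambda^+/(\rho v_\ell)\to1/(1-t)$. Since $S^c$ does not depend on $t$, letting $t\to0$ proves the second claim in (6).

Finally, consider case (B) with $s>2$ or $b=0$, and take $t=t_0$. Then $\Lambda^\pm=1+O(\rho)$, and
$$\mathbb E\langle f,\lambda\rangle^2=\mathbb E(F-D^*f)^2\le\rho\,(1/\Lambda^--2+\Lambda^+)=O(\rho^2).$$
Equation (17) with $j=N-1$ gives $|X_N-\rho\pi_N|=O(\rho^{3/2})$. Therefore $S^c=1+O(\sqrt\rho)$. ∎

## VII. Scaling of the variance with the perimeter

We now prove Theorem 1. Constants may depend on $\rho$, and we use $R\theta\asymp p$ throughout. The last row of Table I follows from (1), (2) and Theorem 2(ii).

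Equations (2) and (3) imply, for $\epsilon\le1$ and $L\ge1/\theta$,
$$\sum_{\ell\le\epsilon/\theta}a_\ell\le C\epsilon^2p^2,\qquad\sum_{\ell\ge L}a_\ell\le\frac{CpR}L.\tag{18}$$
The partial sums of $\sin((2\ell+1)\theta)$ are $O(1/\theta)$. Summation by parts in (3) therefore gives, for $1/\theta\le L\le L'$,
$$\sum_{L\le\ell\le L'}a_\ell\Big(\frac\ell R\Big)^{2-s}=\frac p\pi R^{s-1}\Big[\sum_{L\le\ell\le L'}\ell^{-s}+O\Big(\frac{L^{-s}}\theta\Big)\Big].\tag{19}$$

Suppose first that $s<2$, and fix a small $\epsilon$. By (6) and (18), the modes $\ell>\epsilon R$ contribute $O(p/\epsilon)$ to (1), and the modes $\ell<1/\theta$ contribute $O(p^s)$. For $\ell\le\epsilon R$ we may replace $\rho S_\ell$ by $1/v_\ell$, with a relative error that vanishes with $\epsilon$.

*Case $s<1$.* By (19), the modes $1/\theta\le\ell\le\epsilon R$ contribute $O(p)$. The block $\epsilon R/2\le\ell\le\epsilon R$ alone contributes at least $c_\epsilon p$ for large $p$.

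*Case $s=1$.* Here $1/v_\ell=(\ell+\frac12)/(2\pi bR)$, and (19) gives
$$\sum_{1/\theta\le\ell\le\epsilon R}\frac{a_\ell}{v_\ell}=\frac p{2\pi^2b}\,\big[\ln p+O_\epsilon(1)\big].$$
Let $p\to\infty$ and then $\epsilon\to0$.

*Case $1<s<2$.* The series $\sum a_\ell/v_\ell$ is $O(p^s)$, and its part with $\ell>\epsilon R$ is $O_\epsilon(p)$. For a large fixed $J$, the block $J\le\ell\theta\le2J$ contributes at least $cp^s$. The same order of limits gives the third row.

*Case $s=2$.* For $\epsilon\le\ell\theta\le1/\epsilon$, Eq. (6) gives $\rho S_\ell\sim1/(2\pi b\ln p)$. By (2) and (18), these modes have total weight $p^2/(4\pi)-O(\epsilon p^2)$. The other modes with $\ell\theta\le\sqrt p$ have $\rho S_\ell\le C/\ln p$ and weight $O(\epsilon p^2)$. The modes with $\ell\theta>\sqrt p$ contribute $O(p^{3/2})$. Letting $p\to\infty$ and then $\epsilon\to0$ completes the proof. ∎

## VIII. Conclusion

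For the fluids considered here, the exponent $\delta$ of Ref. [5] equals $s$ for $1\le s\le2$, with a logarithmic factor at each end of this interval. The charge-dipole fluid is hyperuniform although its exponent is 2, so the criterion $\delta<2$ misses it. A dilute dipolar fluid is not hyperuniform. Soft particles with $s<1$ attain the lattice scaling $\delta=1$ at positive temperature and at every density.

For the Coulomb tail, the local slope of $p\ln p$ is $1+1/\ln p$, which lies between about 1.2 and 1.4 for $10\le p\le100$. This suggests that the measured value $\delta\approx1.4$ is a finite-size exponent. It is only a suggestion, because we do not claim that the simulated density lies below $\rho_0$.

Dense fluids with a core, cores with $s<1$, and the Lennard-Jones attraction without a hard core remain outside our proof.

## Appendix: Kernels on the sphere

### 1. Inverse powers

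The Poisson kernel with eigenvalues $e^{-\tau\ell}$ is
$$\Pi_\tau(r)=\frac{e^{\tau/2}\sinh\tau}{2\pi R^2\,(\xi+r^2/R^2)^{3/2}},\qquad\xi=4\sinh^2(\tau/2).$$
It satisfies $\Pi_\tau\le C\tau R/r^3$ and $\Pi_{1/R}\ge c(1+r)^{-3}$. For $\mu>0$, the positive kernel $\mathcal G_\mu=\int_0^\infty e^{-\mu\tau}\Pi_\tau\,d\tau$ has eigenvalues $1/(\ell+\mu)$ and obeys
$$\mathcal G_\mu\le\frac{CR}{\mu^2r^3},\qquad\Pi_\tau*\mathcal G_\mu\le e^{\mu\tau}\mathcal G_\mu.\tag{A1}$$
Changing variables from $\tau$ to $\xi$ gives a beta integral and shows that, for $0<s\le2$,
$$r^{-s}=d_sR^{2-s}\int_0^\infty e^{-s\tau/2}(1-e^{-\tau})^{1-s}\,\Pi_\tau\,d\tau,\qquad d_s=\frac{4\pi\,\Gamma(3/2)}{\Gamma(\frac{3-s}2)\,\Gamma(\frac s2)}.$$
Taking eigenvalues gives (4). Note that $d_1=d_2=2\pi$.

For $1\le s\le2$, the coefficients in $(1-x)^{1-s}=\sum_j\alpha_jx^j$ satisfy $0\le\alpha_j\le C(1+j)^{s-2}$ and $\sum_{j<R}\alpha_j\le CR^{s-1}$. Define
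$$Q=b\,d_sR^{2-s}\sum_{0\le j<R}\alpha_j\,\mathcal G_{j+s/2}.\tag{A2}$$
The full series equals $b\,r^{-s}$, so (A1) gives
$$0\le b\,r^{-s}-Q\le Cr^{-3},\qquad Q_\ell\le\frac{CR}{\ell+1}.\tag{A3}$$
Also $Q\le C/r$, because $\mathcal G_\mu\le\mathcal G_{1/2}=1/(2\pi Rr)$ for $\mu\ge1/2$. For $s=2$,
$$Q_\ell=2\pi b\sum_{0\le j<R}\frac1{\ell+j+1}=v_\ell+O(1).$$

### 2. Proof of Lemma 1

We may assume $b>0$. The numbers $|V^{(j)}(r)|$ are the moments of a positive measure, so $|V'|V''\le V|V'''|$ and $|V'|^3\le V^2|V'''|$. Since $V\le1/3$, both
$$-K'''=e^{-V}\big(|V'''|-3|V'|V''+|V'|^3\big),\qquad-B'''=e^{V}\big(|V'''|+3|V'|V''+|V'|^3\big)$$
are nonnegative. Both are asymptotic to $|V'''|$ at infinity. By the monotone density theorem, $|V'''|\sim|(b\,r^{-s})'''|$.

For $X=K$, $B$ or $b\,r^{-s}$, Taylor's formula reads
$$X(r)=\frac12\int_0^\infty(a-r)_+^2\,[-X'''(a)]\,da .$$
The function $(a-r)_+^2$ is positive definite in $\mathbb R^3$ [20], and hence on the sphere. This proves the first assertion.

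For $s>2$ the second assertion holds because $K$ and $B$ are integrable. For $s\le2$, let $X^>$ be the part of the integral with $a>a_0$, and put $Y=(b\,r^{-s})^>$. If $a_0$ is large, comparison of the third derivatives shows that $K^>_\ell$ and $B^>_\ell$ lie between $(1\mp\eta/2)Y_\ell$.

The kernels $K-K^>$ and $B-B^>$ are bounded and vanish for $r>a_0$, so their eigenvalues are bounded. The kernel $Y$ is bounded and equals $b\,r^{-s}$ for $r>a_0$. It thus differs by a kernel of bounded $L^1$ norm from $b\,r^{-s}$ when $s<2$, and from $Q$ when $s=2$. In both cases $Y_\ell=v_\ell+O(1)$, with a constant depending on $a_0$. ∎

### 3. Proof of Lemma 3

If $s\le2$ and $b>0$, take $Q$ from (A2). Otherwise take $Q=0$. Property (a) holds in both cases, and in the first case (A3) gives $k\le C(1+r)^{-3}\le C\,\Pi_{1/R}$.

Let $\zeta$ be the kernel with eigenvalues
$$\zeta_\ell=\frac{\rho\tilde Q_\ell}{1+\rho\tilde Q_\ell},$$
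and put $\nu=\zeta*\zeta*\zeta$. Property (c) is immediate.

We claim that $\zeta\ge0$. When $Q\ne0$, the function $\Phi(\ell)=\rho Q_\ell$ is a finite sum of simple poles in $\ell$. The poles lie in $[-R-1,-1/2]$, and their residues are positive with total at most $C\rho R$. So $1+\Phi$ has one zero between any two consecutive poles, and one more at distance at most $C\rho R$ to the left of them all. This accounts for all its zeros, and $\Phi'<0$ at each. Partial fractions give
$$\frac{\Phi(\ell)}{1+\Phi(\ell)}=\sum_j\frac{\epsilon_j}{\ell+\mu_j},\qquad\epsilon_j>0,\quad0<\mu_j\le CR .$$
Passing from $Q$ to $\tilde Q$ only increases the eigenvalue at $\ell=0$. Hence $\zeta$ equals $\sum_j\epsilon_j\mathcal G_{\mu_j}$ plus a nonnegative constant. When $Q=0$, only the constant is present.

By construction $\tilde Q-\zeta*\tilde Q=\zeta/\rho$. Therefore
$$\tilde Q-\nu*\tilde Q=(\zeta+\zeta*\zeta+\nu)/\rho\ge\nu/\rho,$$
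which is (b).

When $Q\ne0$, Eq. (A1) and $\mu_j\le CR$ give $\Pi_{1/R}*\zeta\le C\zeta$, so $\nu*k\le C\nu$. When $Q=0$, the kernel $\nu$ is constant and $\nu*k=\|k\|_1\nu$. Finally, (A3) gives
$$\nu\le\frac1A\Big[1+\sum_{\ell\ge1}(2\ell+1)\min\big\{1,(C\rho R/\ell)^3\big\}\Big]\le C\,(A^{-1}+\rho^2).$$
This is at most $\rho$ if $\rho_0$ is small and $N_0$ is large, which proves (d). ∎

## References

[1] S. Torquato and F. H. Stillinger, Phys. Rev. E **68**, 041113 (2003).

[2] S. Torquato, Phys. Rep. **745**, 1 (2018).

[3] Y. Jiao *et al.*, Phys. Rev. E **89**, 022721 (2014).

[4] J. S. Brauchart, P. J. Grabner and W. Kusner, arXiv:1709.02613; the same authors and J. Ziefle, arXiv:1809.02645.

[5] A. G. Meyra, G. J. Zarragoicoechea, A. L. Maltz, E. Lomba and S. Torquato, *Hyperuniformity on spherical surfaces*, arXiv:1812.04729.

[6] A. Lošdorfer Božič and S. Čopar, arXiv:1812.11763.

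[7] J. Ginibre, Phys. Lett. A **24**, 223 (1967); D. Dereudre and D. Flimmel, J. Appl. Probab. **61** (2024).

[8] D. C. Brydges and P. Federbush, Commun. Math. Phys. **73**, 197 (1980); J. Z. Imbrie, *ibid.* **87**, 515 (1983).

[9] T. Leblé, *The two-dimensional one-component plasma is hyperuniform*, arXiv:2104.05109.

[10] R. Lachièze-Rey, arXiv:2606.22940.

[11] J. Boursier, arXiv:2112.05881 and arXiv:2209.00396.

[12] L. Peilen and S. Serfaty, arXiv:2511.18623.

[13] Yu. Kondratiev and E. Lytvynov, arXiv:math/0306252; A.-S. Boudou, P. Caputo, P. Dai Pra and G. Posta, arXiv:math/0505533.

[14] Yu. Kondratiev, T. Kuna and N. Ohlerich, *Spectral gap for Glauber type dynamics for a special class of potentials*, Electron. J. Probab. **18** (2013).

[15] A. Göbel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins and L. Schiller, arXiv:2606.28009; *Witten Laplacian method for Gibbs point processes: exponential decay of correlations*, arXiv:2612.28431.

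[16] B. Helffer and J. Sjöstrand, J. Stat. Phys. **74**, 349 (1994).

[17] N. D. Mermin, Phys. Rev. **171**, 272 (1968).

[18] E. Thoma, arXiv:2210.05902 and arXiv:2501.02733.

[19] G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, 1975).

[20] R. Askey, *Radial characteristic functions*, Mathematics Research Center Report 1262 (University of Wisconsin, 1973).
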